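\documentclass[aps,prapplied,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{bm,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Magic-state distillation from arbitrarily correlated inputs\\ at the independent-input threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the reversal of magic-state distillation by correlated inputs can be removed without extra qubits and without raising the threshold. A five-input stabilizer protocol, tuned only to the mean input fidelity, improves every joint state whose mean fidelity lies between the Bravyi--Kitaev value $(1+\sqrt{3/7})/2$ and one. For any correlations, its gain per attempt is exactly $3/8$ of the five-to-one gain per attempt on independent inputs. The cancellation extends to any distiller, so correlated and independent inputs have equal thresholds at each register size. For $H$-type states, seven inputs reach the stabilizer boundary. Tuning is necessary: every fixed stabilizer protocol that improves identical independent inputs degrades some joint input whose marginals all exceed the optimal threshold. Without tuning, five inputs still reach any fidelity threshold above $5/6$. We also determine the exact reversal range of the five-to-one protocol at each order of independence, and the optimal success probability for purifying an arbitrarily correlated source.
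\end{abstract}
\maketitle

\section{Introduction}
Stabilizer circuits become universal when supplied with magic states, and distillation obtains accurate magic states from noisy ones~\cite{bk}. For independent $H$-type inputs, the threshold coincides with the stabilizer boundary~\cite{reichardt}. For $T$-type inputs, the five-to-one Bravyi--Kitaev (BK) protocol still has the best known threshold~\cite{zurel}. No finite protocol reaches the boundary in this direction~\cite{campbell}, and the existence of bound magic for a single qubit is open~\cite{kitzinger}. Asymptotically good codes give constant overhead at low noise~\cite{wills,sanjose}, and the five-to-one protocol has been run on logical neutral-atom qubits~\cite{rodriguez}. Because threshold calculations take the inputs to be independent, factories separate correlated outputs or track their known error statistics~\cite{meier,ogorman}, and injection schemes are designed to keep errors independent~\cite{zhang}.

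However, a physical source need not have this property. Wang \emph{et al.}~\cite{wang} expressed the five-to-one output through correlations of orders three to five. They found joint states that lose fidelity although every input is above threshold, and states with equal one- and two-qubit marginals but opposite gains. Their remedy is to separate the source blocks, and their test of the gain requires the higher moments. This leaves open whether the distiller itself can be protected against correlations that are neither controlled nor measured.

In this paper, we construct such a distiller. It chooses at random between the BK projection and a relay branch, which keeps one input and accepts it according to measurements of the other four. The correlation terms of the two branches cancel exactly. The sign of the gain is then fixed by the mean fidelity alone, and the threshold is the BK threshold. We extend this construction to every distiller. We also prove that the reversal found in Ref.~\cite{wang} affects every fixed stabilizer distiller, so knowledge of the mean is needed to reach the optimal threshold at finite size. Finally, we give untuned five-input protocols and the optimal acceptance for complete purification. Stabilizer operations are ideal throughout. The longer calculations are in the Supplemental Materials (SM) below.

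\section{Distillation without independence}
\label{sec:five}
Let $M=(X+Y+Z)/\sqrt3$ and $\rho_t=(I+tM)/2$. The target is $\rho_1$, and polarization $t$ corresponds to fidelity $F=1-\epsilon=(1+t)/2$. Twirling each input independently with the Clifford that cycles $X,Y,Z$ preserves its fidelity and turns any $n$-qubit state, entangled or not, into
\begin{equation}
\sum_{\bm s\in\{\pm1\}^n}P(\bm s)\bigotimes_{i=1}^n\rho_{s_i}.
\label{eq:twirl}
\end{equation}
All our constructions start with this twirl. We write $\bar t=n^{-1}\sum_i\langle s_i\rangle$ for the mean polarization and $w$ for the number of negative signs.

A \emph{stabilizer protocol} is the accepted branch $\mathcal D$ of a circuit of Clifford gates, stabilizer ancillas, Pauli measurements, discarding, and randomized classical control. For one output qubit, define
\begin{equation}
p=\Tr\mathcal D(\rho),\qquad g=\Tr[M\mathcal D(\rho)]=p\,t_{\rm out}.
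\end{equation}
The \emph{gain per attempt} is $g-\bar tp$. The protocol improves $\rho$ when this quantity is positive and degrades $\rho$ when it is negative.

\subsection{How far the reversal extends}
For $n=5$, let $m_k$ be the average of $\langle\prod_{i\in S}s_i\rangle$ over the sets $S$ of size $k$. The map of Ref.~\cite{wang} reads
\begin{equation}
48p_{\rm BK}=3+5m_4,\qquad 48g_{\rm BK}=10m_3-2m_5 .
\label{eq:bk}
\end{equation}
For the input $\rho_t^{\otimes5}$, the gain per attempt is $\Delta(t)/48$, where
\begin{equation}
\Delta(t)=t(1-t^2)(7t^2-3).
\end{equation}
It is positive for $t_{\rm BK}=\sqrt{3/7}<t<1$.

Suppose that each input has error $0<\epsilon\le1/5$ and that any $k$ signs are independent. SM Sec.~\ref{sm:range} shows that the smallest possible gain per attempt is exactly $\epsilon\gamma_k/3$, with
\begin{equation}
\begin{aligned}
\gamma_1&=-(1+5\epsilon)/4,\\
\gamma_2&=1-10\epsilon+15\epsilon^2,\\
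\gamma_3&=(1-\epsilon)(1-9\epsilon+10\epsilon^2),\\
\gamma_4&=1-10\epsilon+30\epsilon^2-35\epsilon^3+10\epsilon^4 .
\end{aligned}
\label{eq:range}
\end{equation}
With no independence, reversal therefore occurs at fidelities arbitrarily close to one. For $k=2,3,4$, the sharp error thresholds are $(5-\sqrt{10})/15\approx0.1225$, $(9-\sqrt{41})/20\approx0.1298$, and the root of $\gamma_4$ near $0.1713$. All are below the BK value $0.1727$. Even product four-qubit marginals do not secure the full threshold for the unmodified protocol.

\subsection{Cancelling the correlation terms}
Choose a set point $u\in[t_{\rm BK},1]$, and put $b=10-7u^2$ and $y=\sqrt3\,u$. Define
\begin{equation}
\begin{aligned}
\alpha_0&=36-3b+y(63-b)/2,\qquad \alpha_1=0,\\
\alpha_2&=36+b+y(21+b)/2,\\
\alpha_3&=y(21+b),\\
\alpha_4&=15+3(7-b)(1-y/2).
\end{aligned}
\label{eq:alpha}
\end{equation}
These numbers lie in $[0,80]$ because $3\le b\le7$ and $0<y\le\sqrt3$. After the twirl, the protocol $\mathcal P_u$ takes one of two branches.
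\begin{enumerate}
\item With probability $3/8$, run the BK protocol.
\item With probability $5/8$, keep one uniformly chosen input and measure $Z$ on the other four. If $j$ outcomes are $-1$, accept the kept qubit with probability $\alpha_j/80$.
\end{enumerate}
\emph{For every five-qubit state with mean polarization $\bar t=u$, this protocol satisfies}
\begin{equation}
\boxed{\;p\,(t_{\rm out}-\bar t)=\frac{\bar t\,(1-\bar t^{\,2})(7\bar t^{\,2}-3)}{128}.\;}
\label{eq:main}
\end{equation}

To prove this, let $\mathcal L$ be the linear functional on polynomials of degree at most five with $\mathcal L[x^k]=m_k$ and $m_0=1$. Division by $x-u$ gives
\begin{equation}
\begin{gathered}
10x^3-2x^5-u(3+5x^4)=\Delta(u)+(x-u)Q(x),\\
Q(x)=-2x^4-7ux^3+bx^2+ubx+u^2b .
\end{gathered}
\end{equation}
By Eq.~(\ref{eq:bk}), the first branch contributes
\begin{equation}
\tfrac1{128}\bigl\{\Delta(u)+\mathcal L[(x-u)Q]\bigr\}
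\label{eq:branch1}
\end{equation}
to $g-up$.

In the relay branch, let $e_k$ be the average of the $\binom4k$ products of $k$ distinct outcomes. For $j=0,\ldots,4$,
\begin{equation}
\begin{aligned}
e_1&=(1,\tfrac12,0,-\tfrac12,-1),&e_2&=(1,0,-\tfrac13,0,1),\\
e_3&=(1,-\tfrac12,0,\tfrac12,-1),&e_4&=(1,-1,1,-1,1).
\end{aligned}
\end{equation}
With $\Lambda=18+y(21+b)/2$, the weights in Eq.~(\ref{eq:alpha}) are the five values of
\begin{equation}
\alpha=\Lambda+18e_4+21ye_3-3be_2-ybe_1 .
\end{equation}
Given $\bm s$, the outcomes are independent with means $s_l/\sqrt3$. If $i$ is the kept position, then $\langle e_k\rangle=3^{-k/2}m_k$ and $\langle s_ie_k\rangle=3^{-k/2}m_{k+1}$. Setting $\lambda=\Lambda+u^2b$, we obtain
\begin{equation}
\begin{aligned}
\langle\alpha\rangle&=\mathcal L[\lambda-Q],\\
\langle(s_i-u)\alpha\rangle&=\mathcal L[(x-u)(\lambda-Q)] .
\end{aligned}
\label{eq:branch2}
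\end{equation}
The relay contributes $1/128$ times the second line to $g-up$. Adding Eq.~(\ref{eq:branch1}) removes $Q$ and leaves
\begin{equation}
128\,(g-up)=\Delta(u)+\lambda(\bar t-u)
\label{eq:affine}
\end{equation}
for every input state. The case $\bar t=u$ is Eq.~(\ref{eq:main}).

\subsection{Acceptance and tolerance}
SM Sec.~\ref{sm:accept} proves $1/5<p<25/64$ for every input. Hence, for $t_{\rm BK}<\bar t=u<1$,
\begin{equation}
F_{\rm out}-\overline F_{\rm in}>\Delta(\bar t)/100 .
\label{eq:size}
\end{equation}
This exceeds $1/13$ of the BK fidelity gain on $\rho_{\bar t}^{\otimes5}$. At $\overline F_{\rm in}=0.9$, for example, every joint state gives $F_{\rm out}>0.904$, whereas the unmodified protocol can return $6/7\approx0.857$.

The set point need not be exact. For $t_{\rm BK}<u<1$, the gain remains positive whenever
\begin{equation}
|\bar t-u|\le\Delta(u)/11 .
\label{eq:tolerance}
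\end{equation}
If only the bound $\bar t\ge u$ is known, Eq.~(\ref{eq:affine}) still guarantees $t_{\rm out}>u$. Single-qubit data thus replace the higher-moment test. In particular, $\mathcal P_{\bar t}$ improves every atom-array register in the reversal region of Ref.~\cite{wang}, with the geometry unchanged.

Bao \emph{et al.}~\cite{bao} analyzed distillation for particular entangled sources. Zang \emph{et al.}~\cite{zang}, for entanglement, and Yang~\cite{yang}, for magic, asked whether a fixed protocol can match the best of several independent but unequal inputs. Yang's optimal protocol for that task also keeps a random input and tests the rest. Here the benchmark is the mean fidelity, the joint state is unrestricted, and the relay is combined with a code projection. It has zero gain on identical independent inputs and offsets the response of the projection to correlations, much like a control variate in Monte Carlo estimation~\cite{hammersley}.

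\section{Transferring the gain of any distiller}
\label{sec:general}
The cancellation does not depend on the five-qubit code. We now also allow the $H$-type target, with $M=(X+Z)/\sqrt2$ and a random Hadamard as the twirl. Let $v=\Tr(Z\rho_1)$, which is $1/\sqrt3$ for the $T$ type and $1/\sqrt2$ for the $H$ type.

Take any trace-nonincreasing completely positive map $\mathcal D$ from $n$ qubits to one, and any $u\in(-1,1)$. The function
\begin{equation}
h(x_1,\ldots,x_n)=\Tr\Bigl[(M-u)\,\mathcal D\Bigl(\bigotimes_i\rho_{x_i}\Bigr)\Bigr]
\end{equation}
is affine in each argument. Its value $h_0=h(u,\ldots,u)$ is the gain per attempt of $\mathcal D$ on $\rho_u^{\otimes n}$. Replacing the arguments by $u$ one at a time yields
\begin{equation}
h(\bm x)=h_0+\sum_{i=1}^n(x_i-u)\,h_i(x_{i+1},\ldots,x_n),
\label{eq:telescope}
\end{equation}
where $h_i$ is $\partial_ih$ with its first $i-1$ arguments equal to $u$. On $[-1,1]^n$ we have $|h|\le2$ and therefore $|h_i|\le2$. Enlarging the range of one argument to $[-1/v,1/v]$ multiplies such a bound by at most $1/v$. Thus $|h_i|\le K=2v^{1-n}$ on the enlarged cube.

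The modified protocol twirls the inputs and runs $\mathcal D$ with probability $1/(1+2nK)$. Otherwise it keeps a uniformly chosen input $i$, measures $Z$ on the inputs $l>i$ with outcomes $z_l$, and accepts with probability
\begin{equation}
\frac{K-h_i(z_{i+1}/v,\ldots,z_n/v)}{2K}.
\end{equation}
Given $\bm s$, the variables $z_l/v$ are independent with means $s_l$, so the numerator averages to $K-h_i(s_{i+1},\ldots,s_n)$. Each $i$ is chosen with probability $2K/(1+2nK)$. Consequently,
\begin{equation}
(1+2nK)(g-up)=\Bigl\langle h+\sum_i(s_i-u)(K-h_i)\Bigr\rangle ,
\end{equation}
and Eq.~(\ref{eq:telescope}) gives, for every joint input,
\begin{equation}
\boxed{\;g-up=\frac{h_0+nK(\bar t-u)}{1+2nK}.\;}
\label{eq:general}
\end{equation}
Only stabilizer operations have been added to $\mathcal D$. Since $\rho_u^{\otimes n}$ is itself an input of mean $u$, we obtain an equivalence. \emph{For every $n$ and $u$, some $n$-input stabilizer protocol improves all joint states of mean polarization $u$ if and only if some $n$-input stabilizer protocol improves $\rho_u^{\otimes n}$.}

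For the $H$ type, Reichardt's seven-qubit protocol~\cite{reichardt} maps $x=t/\sqrt2$ to $x'=x^3(7+8x^4)/(1+14x^4)$ on independent inputs. Then
\begin{equation}
x'-x=\frac{x(4x^2-1)(1-2x^2)(1-x^2)}{1+14x^4},
\end{equation}
which is positive for $1/\sqrt2<t<1$. Seven arbitrarily correlated inputs can therefore be improved throughout this interval. The threshold is optimal, because $\rho_{1/\sqrt2}$ is a stabilizer mixture and no stabilizer mixture has larger polarization.

\section{Calibration controls the reachable threshold}
\label{sec:fixed}
\subsection{Why every fixed distiller degrades some joint input}
For either target, let $t_*$ be the infimum of the $t\ge0$ for which stabilizer protocols on copies of $\rho_t$ reach fidelities arbitrarily close to one. Thus $t_*=1/\sqrt2$ for the $H$ type, and $1/\sqrt3\le t_*\le t_{\rm BK}$ for the $T$ type. Every $t>t_*$ is distillable, since noise can be added freely. Both targets also admit a Clifford that sends $M$ to $-M$. Every stabilizer protocol therefore obeys
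\begin{equation}
|g|\le t_*p\quad\text{on }\rho_t^{\otimes n}\text{ with }|t|\le t_* .
\label{eq:barrier}
\end{equation}
Indeed, a violation at $|t|<t_*$, followed by a twirl, would make $\rho_{|t|}$ distillable. The endpoints follow by continuity.

We now show that reversal is universal. \emph{If a stabilizer protocol improves $\rho_t^{\otimes n}$ for some $t$, it degrades a separable, permutation-invariant state whose marginals all equal $\rho_{\bar t}$ with $t_*<\bar t<1$.}

Let $\sigma_w$ be the uniform mixture of the patterns in Eq.~(\ref{eq:twirl}) with $w$ errors. Its polarization is $t_w=1-2w/n$, and we denote its outputs by $p_w,g_w$. Suppose that no mixture $\sum_wP_w\sigma_w$ with $t_*<\bar t<1$ is degraded. By continuity, the functional $\ell(P)=\sum_wP_w(g_w-t_*p_w)$ is nonnegative on the nonnegative vectors of the hyperplane $\sum_wP_w(t_w-t_*)=0$. The binomial vector of $\rho_{t_*}^{\otimes n}$ lies in this hyperplane, has strictly positive entries, and has $\ell\le0$ by Eq.~(\ref{eq:barrier}). It is thus an interior minimum, and $\ell$ vanishes on the whole hyperplane. Hence $g_w-t_*p_w=\mu(t_w-t_*)$ for a constant $\mu$. Every mixture then satisfies
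\begin{equation}
g-\bar tp=(\bar t-t_*)(\mu-p).
\label{eq:rigid}
\end{equation}

The inequality $g_0\le p_0$ gives $\mu\le p_0$. For $w\ge1$ and small $\eta>0$, the state $(1-\eta)\sigma_0+\eta\sigma_w$ is not degraded, so $(1-\eta)p_0+\eta p_w\le\mu$. It follows that $p_0=\mu$ and $p_w\le\mu$ for all $w$. On $\rho_{-t_*}^{\otimes n}$, however, Eqs.~(\ref{eq:barrier}) and (\ref{eq:rigid}) give $0\le g+t_*p=2t_*(p-\mu)$. This state contains every weight, so all $p_w$ equal $\mu$. Equation~(\ref{eq:rigid}) now gives zero gain on every $\rho_t^{\otimes n}$, a contradiction.

The order of the choices therefore matters. For each mean above $t_*$ and below one, a finite protocol handles all correlations. No finite protocol handles all such means at once.

\subsection{Five inputs without calibration}
A fixed protocol can still cover most of the range. For the $T$ type, run BK with probability $\beta=(7+4\sqrt3)/(13+4\sqrt3)\approx0.70$. Otherwise keep a random input and accept it if the other four all give $Z=+1$. SM Sec.~\ref{sm:fixed} shows that this single rule improves every joint state with mean error
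\begin{equation}
0<\epsilon<\frac1{1+4\sqrt3}\approx0.126 ,
\label{eq:simple}
\end{equation}
and that $\epsilon_{\rm out}\le0.76\,\epsilon+O(\epsilon^2)$. It tolerates more noise with no independence than BK does with pairwise independence. Other acceptance weights extend the interval to $0<\epsilon<\epsilon_0$ for any $\epsilon_0<1/6$. The value $1/6$ cannot be exceeded by mixing BK with a relay.

The linear error term is unavoidable at finite size. Put $\epsilon_*=(1-t_*)/2$ and consider $(1-2\epsilon)\rho_1^{\otimes n}+2\epsilon\rho_0^{\otimes n}$ with $0<\epsilon\le1/2$. If $p'$ is the acceptance on $\rho_0^{\otimes n}=I/2^n$, then $p\le2^np'$, while Eq.~(\ref{eq:barrier}) gives $p\,\epsilon_{\rm out}\ge2\epsilon\epsilon_*p'$. Every nonzero stabilizer protocol, tuned or not, thus has $\epsilon_{\rm out}\ge2^{1-n}\epsilon_*\epsilon$ on this input. This is a version of the full-rank argument of Fang and Liu~\cite{fang}.

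\section{Purification and yield}
\label{sec:yield}
\subsection{The optimal acceptance}
With more inputs, the output error can be made arbitrarily small, and correlations limit the acceptance instead. For $\epsilon<\epsilon_*$, the state
\begin{equation}
(1-\epsilon/\epsilon_*)\,\rho_1^{\otimes n}+(\epsilon/\epsilon_*)\,\rho_{t_*}^{\otimes n}
\end{equation}
has mean error $\epsilon$. The quantity $p(\epsilon_*-\epsilon_{\rm out})=(g-t_*p)/2$ is linear in the input. It is at most $\epsilon_*$ on the first component and at most zero on the second. On this state, every stabilizer protocol therefore satisfies
\begin{equation}
p\,(\epsilon_*-\epsilon_{\rm out})\le\epsilon_*-\epsilon .
\label{eq:converse}
\end{equation}
Conversely, fix $0<\epsilon_1<\epsilon_*$. For all large $n$, SM Sec.~\ref{sm:purify} constructs a protocol that needs no knowledge of the input and achieves
\begin{equation}
p\ge1-\frac{\epsilon}{\epsilon_1}-\delta_n,\qquad p\,\epsilon_{\rm out}\le\delta_n=e^{-cn^{\xi}}
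\label{eq:achieve}
\end{equation}
on every joint state of mean error $\epsilon$. Here $c,\xi>0$ are independent of $n$ and of the state. Let $n\to\infty$ and then $\epsilon_1\to\epsilon_*$. The supremum of the acceptance probabilities that can be guaranteed at vanishing output error is
\begin{equation}
\boxed{\;p_{\rm opt}(\epsilon)=1-\epsilon/\epsilon_* .\;}
\end{equation}
For the $H$ type, this is $1-(4+2\sqrt2)\epsilon$. In that case the codes of Ref.~\cite{sanjose} also give $\Omega(n)$ outputs with joint error $e^{-\Omega(n)}$, along an infinite sequence of sizes and for each fixed $\epsilon<\epsilon_1$.

The construction behind Eq.~(\ref{eq:achieve}) combines standard tools, namely sampling and the classical form of the postselection technique~\cite{ckr}. Dulek \emph{et al.}~\cite{dulek} distill adversarial magic states after testing a random sample in the magic basis. Our test uses Pauli measurements only and works up to the optimal threshold. Recent results on entanglement distillation from correlated sources assume an almost independent source or constrain its two-body marginals~\cite{datta,rizzo}, whereas Eq.~(\ref{eq:achieve}) involves only the mean fidelity.

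\subsection{Scope}
These results remove the independence assumption, but they do not lower $t_{\rm BK}$ or determine $t_*$ for the $T$ type. Any better independent-input threshold would carry over through Eq.~(\ref{eq:general}). When the inputs are known to be independent, the unmodified BK protocol gives the larger fidelity gain. We do not claim that the factor $3/8$ is optimal, and the general prefactor in Eq.~(\ref{eq:general}) decreases exponentially with $n$. That equation does allow a noisy distiller $\mathcal D$ if its action is known. It also allows independent readout flips of known probability $q<1/2$, with $v$ replaced by $(1-2q)v$. Errors in the twirl and on the kept qubit are not treated.

\section{Conclusion}
Correlations reverse the gain of every fixed stabilizer distiller somewhere above the optimal threshold. One calibrated number, the mean input fidelity, is enough to prevent this. Mixing the distiller with a relay makes its gain per attempt independent of all correlations. Five $T$-type inputs then retain the BK threshold, and seven $H$-type inputs reach the stabilizer boundary. For large registers, arbitrary correlations still permit complete purification up to the independent-input threshold, with optimal guaranteed acceptance $1-\epsilon/\epsilon_*$.

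\section*{Data availability}
All results are analytic. No simulations or experiments were performed, and the decimal values are evaluations of the stated formulas.

\section*{Supplemental Materials}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Exact reversal ranges}
\label{sm:range}
We first recall why Eq.~(\ref{eq:bk}) holds~\cite{bk,wang}. The stabilizer group consists of the identity and the cyclic shifts of $XZZXI$, $YXXYI$, and $ZYYZI$. Multiplying it by $X^{\otimes5}$ gives ten negative strings of weight three, one on each support, and six positive strings of weight five. The same holds for $Y^{\otimes5}$ and $Z^{\otimes5}$. A string with support $S$ has expectation $3^{-|S|/2}\langle\prod_{i\in S}s_i\rangle$. Averaging over the group and reversing the output axis by a Clifford gives Eq.~(\ref{eq:bk}).

For a pattern with $w$ errors, the moments and outputs are
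\begin{equation}
\begin{array}{c|rrrrr|rr}
w&5m_1&5m_2&5m_3&5m_4&5m_5&48p&48g\\\hline
0&5&5&5&5&5&8&8\\
1&3&1&-1&-3&-5&0&0\\
2&1&-1&-1&1&5&4&-4\\
3&-1&-1&1&1&-5&4&4\\
4&-3&1&1&-3&5&0&0\\
5&-5&5&-5&5&-5&8&-8
\end{array}
\label{eq:table}
\end{equation}
At mean error $\epsilon$, the gain per attempt is therefore $\langle f(w)\rangle/6$, where
\begin{equation}
f=(2\epsilon,\,0,\,\epsilon-1,\,\epsilon,\,0,\,2\epsilon-2).
\end{equation}

We use the standard method of polynomial bounds for limited independence~\cite{bgp}. Independence of order $k$ fixes $\langle\binom wj\rangle=\binom5j\epsilon^j$ for $j\le k$. For permutation-invariant distributions the converse holds by inclusion--exclusion. Define
\begin{equation}
\begin{aligned}
\phi_1&=2\epsilon-(1+\epsilon)w/2,\\
\phi_2&=2\epsilon-2\epsilon w-(1-3\epsilon)\tbinom w2,\\
\phi_3&=\phi_2+(\tfrac45-2\epsilon)\tbinom w3 .
\end{aligned}
\end{equation}
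Under independence of order $k$, $\langle\phi_k\rangle=2\epsilon\gamma_k$. The differences
\begin{equation}
\begin{aligned}
f-\phi_1&=(0,\tfrac{1-3\epsilon}2,0,\tfrac{3+\epsilon}2,2,\tfrac{1+5\epsilon}2),\\
f-\phi_2&=(0,0,0,3-4\epsilon,6-12\epsilon,8-20\epsilon),\\
f-\phi_3&=(0,0,0,\tfrac{11}5-2\epsilon,\tfrac{14}5-4\epsilon,0)
\end{aligned}
\end{equation}
are nonnegative for $\epsilon\le1/5$. They vanish on the supports of the following weight distributions, which have the required moments:
\begin{equation}
\begin{aligned}
k=1:\quad&P_2=5\epsilon/2,\\
k=2:\quad&P_1=5\epsilon(1-4\epsilon),\quad P_2=10\epsilon^2,\\
k=3:\quad&P_1=5\epsilon(1-\epsilon)(1-3\epsilon),\\
&P_2=10\epsilon^2(1-\epsilon),\quad P_5=\epsilon^3 .
\end{aligned}
\end{equation}
The remaining probability is at $w=0$, and it is nonnegative because $\langle w\rangle\le1$. This proves Eq.~(\ref{eq:range}) for $k\le3$.

For $k=4$, only the top Fourier coefficient is free, so $P(\bm s)=P_{\rm iid}(\bm s)+\theta\prod_is_i/32$. The gain per attempt is $[\Delta(1-2\epsilon)-2\theta]/48$. Positivity allows $\theta$ up to $32\epsilon^5$, the limit being set by the all-error pattern. Since $\Delta(1-2\epsilon)=16\epsilon(\gamma_4+4\epsilon^4)$, the minimum is $\epsilon\gamma_4/3$.

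\section{Acceptance and calibration bounds}
\label{sm:accept}
Equations~(\ref{eq:bk}) and (\ref{eq:branch2}) give $128p=\Lambda+3+R$, with $R=7m_4+7um_3-bm_2-ubm_1$. By Eq.~(\ref{eq:table}), $R$ is a convex combination of
\begin{equation}
\begin{aligned}
R_{0,5}&=(7-b)(1\pm u),\\
R_{1,4}&=-[21+b\pm u(7+3b)]/5,\\
R_{3,2}&=(7+b)(1\pm u)/5,
\end{aligned}
\end{equation}
where the upper sign belongs to the first index. We have $3\le b\le7$, $0<u\le1$, and $ub\le\frac{20}3\sqrt{10/21}<5$. All six values therefore lie in $[-10,8]$. The function $\Lambda=18+\sqrt3\,u(31-7u^2)/2$ increases from $18+6\sqrt7$ to $18+12\sqrt3$ on $[t_{\rm BK},1]$. Hence $26<128p<50$, which gives the stated acceptance bounds and Eq.~(\ref{eq:size}).

Equation~(\ref{eq:affine}) can also be written as
\begin{equation}
128(g-\bar tp)=\Delta(u)+(\lambda-128p)(\bar t-u).
\end{equation}
Here $\lambda-128p=(1-u^2)(7u^2-3)-R$, and the first term lies in $[0,4/7]$. Thus $|\lambda-128p|<11$, which proves Eq.~(\ref{eq:tolerance}).

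\section{Fixed five-input protocols}
\label{sm:fixed}
Run BK with probability $\beta>0$. Otherwise keep a uniformly chosen input and apply any permutation-symmetric test to the other four. Measure probabilities in units of $\beta/6$. Let $q_j$ be the probability of choosing the relay and accepting, given $j$ errors among the tested qubits. At weight $w$, the probabilities of accepting a correct and an incorrect output are
\begin{equation}
\begin{aligned}
a_w&=(1,0,0,\tfrac12,0,0)_w+(1-w/5)\,q_w,\\
c_w&=(0,0,\tfrac12,0,0,1)_w+(w/5)\,q_{w-1}.
\end{aligned}
\end{equation}
The gain has the sign of $\langle\epsilon a_w-(1-\epsilon)c_w\rangle$. Using $\epsilon=\langle w\rangle/5$, this equals $\sum_{w\ge1}P_wD_w$, where $D_w=wa_0/5-c_w-\epsilon(a_0-a_w-c_w)$. With $d_j=q_0-q_j$,
\begin{equation}
\begin{aligned}
5D_1&=1-\epsilon(5+4d_1),\\
10D_2&=4d_1-1-\epsilon(5+4d_1+6d_2),\\
10D_3&=6+6d_2-\epsilon(5+6d_2+4d_3),\\
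5D_4&=4+4d_3-\epsilon(5+4d_3+d_4),\\
D_5&=(1-\epsilon)d_4 .
\end{aligned}
\end{equation}
For $0<\epsilon<1/5$, each pair $\{0,w\}$ supports a distribution of mean error $\epsilon$. All inputs of this mean are therefore improved exactly when all five $D_w$ are positive.

For the all-plus test and the stated $\beta$, $q_j=r^j$ with $r=2-\sqrt3$. Then $5D_1=1-(1+4\sqrt3)\epsilon$ and $10D_2=(4\sqrt3-5)(1-7\epsilon)$. The other three are positive because $0<d_j<1$ for $j\ge1$. This proves Eq.~(\ref{eq:simple}). As $\epsilon\to0$, the worst ratio $\epsilon_{\rm out}/\epsilon$ tends to $\max_{w\ge1}5c_w/(wa_0)=5/8+r/2<0.76$.

Any real values $d_1,\ldots,d_4$ can be realized. Regard $d_j$, with $d_0=0$, as a symmetric function of four signs. Let $\hat d$ be its multiaffine extension evaluated at $\sqrt3$ times the $Z$ outcomes. Choose $K'>\max|\hat d|$, accept with probability $(K'-\hat d)/(2K')$, and take $\beta=3/(3+K')$. This gives $q_j=K'-d_j$.

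Now take $(d_1,d_2,d_3,d_4)=(\frac14+\delta,-1+\delta,0,1)$ with $\delta>0$. We find $10D_2=\delta(4-10\epsilon)$, $10D_3=6\delta(1-\epsilon)+\epsilon$, and $D_4,D_5>0$. The only restriction is $5D_1=1-(6+4\delta)\epsilon>0$, so the threshold approaches $1/6$ as $\delta\to0$. Conversely, $D_2>0$ at all small $\epsilon$ forces $d_1\ge1/4$, and then $D_1\le0$ at $\epsilon=1/6$.

\section{Purifying an arbitrary joint state}
\label{sm:purify}
\emph{Independent inputs near a known error.} Fix $\epsilon_2\in(\epsilon_1,\epsilon_*)$ and a small $\eta>0$. By the definition of $\epsilon_*$, some finite protocol takes independent error $\epsilon_2$ to error below $\eta/2$. Repeat it a large fixed number of times, return the first accepted output or else $I/2$, and twirl. This block always returns a qubit of error below $\eta$. By continuity it does so for all input errors within some $\zeta>0$ of $\epsilon_2$, and we may take $\zeta\le\epsilon_2-\epsilon_1$.

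Feed the outputs of such blocks to the five-to-one routine ($T$ type) or the fifteen-to-one routine ($H$ type) of Ref.~\cite{bk}. For sufficiently small independent error $x$, each routine accepts with probability at least $1/7$ and has output error at most $Cx^2$, with a constant $C\ge1$. Choose $\eta$ in this range with $C\eta\le1/2$. Then $L$ levels, each repeated until success, consume at most $105^L$ blocks on average and give error at most $2^{-2^L}$. Stop a run after $2\cdot105^L$ blocks. It finishes with probability at least $1/2$, and it finishes with an incorrect output with probability at most $2^{-2^L}$. Make $2^L$ such runs and return the first finished output, rejecting if there is none. This uses $2\cdot210^L$ blocks. Rejection and incorrect acceptance each have probability at most $2\cdot2^{-2^L}$. For a budget of $\lceil n/2\rceil$ inputs, both are $e^{-\Omega(n^\xi)}$ with $\xi=1/\log_2210$.

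\emph{Independent inputs of unknown error $x\in[0,1]$.} Measure $Z$ on $\lfloor n/2\rfloor$ inputs, with mean outcome $\bar z$. Set $\hat x=(1-\bar z/v)/2$, clipped to $[0,1]$. Hoeffding's inequality~\cite{hoeffding} gives $|\hat x-x|\le\zeta$ except with probability $2\exp(-2\lfloor n/2\rfloor v^2\zeta^2)$. Reject if $\hat x>\epsilon_2$. Otherwise reverse $M$ on each remaining input independently with probability $\varphi=(\epsilon_2-\hat x)/(1-2\hat x)$, and run the preceding protocol. The error after these flips is
\begin{equation}
x+\varphi(1-2x)=\epsilon_2+(1-2\varphi)(x-\hat x),
\end{equation}
which is within $\zeta$ of $\epsilon_2$ when the estimate is accurate. Thus incorrect acceptance has probability at most $\delta'_n=e^{-\Omega(n^\xi)}$ uniformly in $x$. The same bound holds for rejection when $x\le\epsilon_1$.

\emph{Arbitrary inputs.} First twirl the inputs and permute them uniformly, which produces $\sum_wP_w\sigma_w$. The weight $w$ is a most likely value of the binomial distribution with parameters $n$ and $w/n$, so
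\begin{equation}
\sigma_w\le(n+1)\,\rho_{t_w}^{\otimes n}.
\end{equation}
On every $\sigma_w$, incorrect acceptance therefore has probability at most $(n+1)\delta'_n$. The same holds for rejection when $w\le n\epsilon_1$. Markov's inequality gives $\Pr(w>n\epsilon_1)\le\epsilon/\epsilon_1$. Absorbing the factor $n+1$ into the constant $c$ proves Eq.~(\ref{eq:achieve}).

\emph{Constant overhead for the $H$ type.} Building on Ref.~\cite{wills}, San-Jos\'e~\cite{sanjose} gives stabilizer protocols for an infinite sequence of sizes $N$ with the following property. From $N$ twirled $\pi/8$ states they return $\Omega(N)$ perfect ones whenever the fraction of faulty inputs is below a fixed positive constant. These states are Clifford equivalent to the $H$ type. Choose $\eta$ below that constant and use these protocols in place of the $L$ levels. Hoeffding's inequality bounds the probability of any output error by $e^{-\Omega(N)}$. The blocks have fixed size, so $N=\Theta(n)$, and the last two steps apply unchanged with $\xi=1$.

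\end{document}
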